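\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}{\bar\kappa_n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\title{Bayesian inverse problems without exponential prior tail bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
General posterior contraction theorems for linear inverse problems require the high frequencies of a prior draw to be small outside an event of exponentially small probability. We show that for independent coefficients a moment bound, or less, is enough, provided the prior basis asymptotically diagonalizes the operator. The resulting theorem contains those of Ray and of Gugushvili, van der Vaart and Yan. For elliptic pseudodifferential operators it gives minimax rates for untruncated Laplace priors, and adaptation up to logarithms for Cauchy and horseshoe priors, without using the singular basis. The method extends to wavelet priors. We also show that the usual norm equivalence for the operator cannot replace the condition on the basis: under it alone, a Laplace prior of the correct smoothness can lose a power of $n$ and can even be inconsistent.
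\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Outline}

Let $A:\H_1\to\H_2$ be a known, bounded, injective linear map between real separable Hilbert spaces, and let $Z$ be the isonormal process on $\H_2$. We observe
\begin{equation}\label{model}
Y=Af+n^{-1/2}Z
\end{equation}
and put a prior $\Pi$ on $f$. The posterior \emph{contracts at rate} $\xi_n$ at $f_0$ if $\E_{f_0}\Pi(\|f-f_0\|_1>M_n\xi_n\mid Y)\to0$ for every $M_n\to\infty$, where $\|\cdot\|_i$ is the norm of $\H_i$.

Ray \cite[Theorem 2.1]{Ray} obtained such rates for non-conjugate priors by the testing method of \cite{GGV}. His theorem asks two things of the prior. The set $\{\|Af-Af_0\|_2\le\eps_n\}$ must have mass at least $e^{-Cn\eps_n^2}$, and $f$ must lie within $O(\xi_n)$ of a space of dimension $O(n\eps_n^2)$ outside an event of mass $e^{-(C+4)n\eps_n^2}$. Gugushvili, van der Vaart and Yan \cite{GVY} freed the approximating space from the singular value decomposition (SVD) of $A$, and kept both requirements. Knapik and Salomond \cite{KS} pass from $Af$ to $f$ on sets that are assumed to carry the posterior. Their general tool for checking this assumption is again an exponential prior bound.

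The exponential bound is restrictive. Take independent Laplace coefficients of scale $j^{-\delta-1/2}$. At the optimal dimension $k\simeq n\eps_n^2$ the target rate is $k^{-\delta}$. The $(k+1)$th coefficient alone exceeds any fixed multiple of this rate with probability $e^{-O(\sqrt k)}$, whereas $e^{-Ck}$ is required. For Student coefficients the probability is only polynomially small.

There is nevertheless a large literature on such priors. For direct observations see \cite{ADH,ACE1,ACE2}. Agapiou and Castillo \cite{AC} treat heavy tails in inverse problems when the prior is written in the SVD basis, so that the posterior factorizes. Agapiou and Wang \cite{AW} treat rescaled Laplace priors in nonlinear problems, with minimax rates for the forward image and rates for $f$ through stability estimates. The recent optimal rates for non-diagonal problems in \cite{DFG} are for Gaussian priors.

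In Theorem \ref{main} the prior is the law of $U+V$. Only $U$ has to satisfy an exponential bound. The part $V$ has independent coefficients, which need not have a mean. The case $V=0$ contains the general theorems of \cite{Ray,GVY}. The applications in Section \ref{results} give, as far as we know, the first optimal or nearly optimal rates for $f$ under untruncated Laplace or heavy-tailed priors in non-diagonal ill-posed problems. Proposition \ref{counter} shows that these rates are false if the prior basis is linked to $A$ only by the norm equivalence used in \cite{GVY,DFG}.

The main tool is Lemma \ref{local}. It bounds the energy of any set of high-frequency coefficients of a posterior draw by the influence of the remaining error on that set, plus a small random term. This is an analogue of the Caccioppoli inequality for quasi-minima \cite{GG}, and we sum it against slowly varying weights as in Agmon's decay estimates \cite{Agmon}. Its proof uses the known device of summing fractional powers of prior masses over a partition \cite{Walker,WLP,Zhang}.

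We write $\|\cdot\|$ for the norm of $\ell^2$, and $x_S$ for the sequence equal to $x$ on $S$ and zero elsewhere. The symbols $\lesssim$ and $\simeq$ hide constants that do not depend on $n$. The constants $C,C'$ and $c'$ may change between occurrences.

\subsection{Linear inverse problems}

Fix an orthonormal basis $\{e_j\}$ of $\H_1$, not necessarily the SVD basis, and put $f_j=\langle f,e_j\rangle_1$. We always assume the standard norm equivalence.

\begin{condition}\label{link}
There are $\kappa_j>0$ and $0<b_0\le b_1$ such that $b_0^2\sum_j\kappa_j^2f_j^2\le\|Af\|_2^2\le b_1^2\sum_j\kappa_j^2f_j^2$ for all $f\in\H_1$.
\end{condition}

Equivalently, the matrix $G_{ij}=\langle Ae_i,Ae_j\rangle_2/(\kappa_i\kappa_j)$ satisfies $b_0^2I\le G\le b_1^2I$ on $\ell^2$. The next condition says that, at high frequencies, $G$ hardly couples coordinates whose $\kappa_j$ differ by a fixed factor.

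\begin{condition}\label{diag}
For some $\chi>1$ the matrix $\Gamma_{ij}=\{(\kappa_j/\kappa_i)^\chi-1\}G_{ij}$ defines a compact operator on $\ell^2$.
\end{condition}

In the applications the problem is either \emph{mildly ill-posed}, meaning $\kappa_j\simeq j^{-\alpha}$ with $\alpha\ge0$, or \emph{severely ill-posed}, meaning $\log(1/\kappa_j)\simeq j^\beta$ for large $j$, with $\beta>0$.

\subsection{Examples}\label{examples}

\subsubsection{The singular basis}

If $A^*Ae_j=\rho_j^2e_j$, take $\kappa_j=|\rho_j|$. Then $G=I$ and $\Gamma=0$. So for every operator considered in \cite{Ray}, including deconvolution, the heat equation and the Radon transform, both conditions hold in the SVD basis.

\subsubsection{Elliptic operators}

Let $A$ be an injective, scalar, classical elliptic pseudodifferential operator of order $-m<0$ on a closed Riemannian manifold of dimension $d$. Source recovery from the solution of $-\mathrm{div}(a\nabla u)+bu=f$, with smooth $a,b>0$, is an example with $m=2$. The SVD is usually unknown. Let $\{e_j\}$ be the Laplace eigenfunctions, and let $\kappa_j\simeq j^{-m/d}$ be the eigenvalues of $D=(1-\Delta)^{-m/2}$.

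By the standard calculus \cite{Shubin}, $AD^{-1}$ is elliptic of order zero. It is therefore Fredholm, and its kernel consists of smooth functions and so is trivial. This gives Condition \ref{link}. The operators $G=(AD^{-1})^*AD^{-1}$ and $D^{-\chi}GD^\chi$ have order zero and the same principal symbol. Their difference $\Gamma$ has order $-1$, which gives Condition \ref{diag}.

\subsection{The posterior distribution and other preliminaries}

Let $\nu_j=1/(\sqrt n\kappa_j)$ be the noise level of the $j$th coefficient, and put $x(f)=(f_j/\nu_j)_j$. There is a bounded map $B:\ell^2\to\H_2$ with $Bx(f)=\sqrt nAf$ and $B^*B=G$. Under $\P_{f_0}$, Bayes' formula reads
\begin{equation}\label{bayes}
d\Pi(f\mid Y)\propto L(x)\,d\Pi(f),\qquad x=x(f-f_0),\qquad L(x)=e^{Z(Bx)-\|Bx\|_2^2/2}.
\end{equation}
Here $Z(\cdot)$ is the jointly measurable version given by expansion in an orthonormal basis.

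We write $\Q$ for the joint law of $Z$ and a posterior draw $f$. If $f$ is a function of latent variables, we include these by applying \eqref{bayes} to their prior law. Thus $\Q(f\in\cdot)=\E_{f_0}\Pi(\cdot\mid Y)$, and $Z$ is isonormal under $\Q$. The plain symbols $\P$ and $\E$ refer to an independent pair of noise and prior draw.

Smoothness is measured by the classes
\[
\mathcal S^\gamma=\Big\{f\in\H_1:\sup_{k\ge1}k^{2\gamma}\sum_{j>k}f_j^2<\infty\Big\},\qquad\gamma>0,
\]
which contain the Sobolev classes $\{\sum j^{2\gamma}f_j^2<\infty\}$. The minimax rates over Sobolev balls are $n^{-\gamma/(2\alpha+2\gamma+1)}$ in the mild case and $(\log n)^{-\gamma/\beta}$ in the severe case \cite{Cav}.

\section{General contraction results}

Let $T_n\subset\mathbb N$, and let the prior $\Pi_n$ be the law of
\[
f=U+V,\qquad V=\sum_{j\in T_n}V_je_j .
\]
Here $U$ and $V$ are random elements of $\H_1$, which may depend on $n$, and the variables $U$ and $V_j$, $j\in T_n$, are mutually independent. The coefficients of $U$ may depend on each other in any way. For a fixed $s\in(0,1)$ we measure the size of $V$ by
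\begin{equation}\label{rn}
r_n^2=\sum_{j\in T_n}\nu_j^2c_j,\qquad
c_j=\frac{(\med|V_j|)^2}{\nu_j^2}+\E\Big(\frac{V_j^2}{\nu_j^2}\wedge1\Big)+\P(|V_j|>\nu_j)^s ,
\end{equation}
where $\med$ denotes a median.

\begin{theorem}\label{main}
Assume Conditions \ref{link} and \ref{diag}, and fix $K\ge1$, $C_0>0$ and $s\in(0,1)$. Let $E_n\subset\H_1$ be a subspace of dimension $k_n$, and let $\eps_n,\xi_n>0$ and $\kb\in(0,K]$ satisfy
\begin{gather}
\inf_{j\notin T_n}\kappa_j\ge\kb,\qquad \sup_{j\in T_n}\kappa_j\le K\kb,\qquad
\|u\|_1^2\le K^2\sum_{j\notin T_n}u_j^2\quad(u\in E_n),\label{space}\\
\eps_n+\sqrt{k_n/n}\le K\kb\xi_n,\qquad \dist(f_0,E_n)\le K\xi_n,\qquad r_n\le K\xi_n .\label{rate}
\end{gather}
Suppose that
\begin{align}
\P(\dist(U,E_n)>K\xi_n)&\le e^{-(C_0+2)n\eps_n^2},\label{bias}\\
\Pi_n(\|Af-Af_0\|_2\le\eps_n)&\ge e^{-C_0n\eps_n^2}.\label{small}
\end{align}
Then there is $M$, depending only on $A,\{e_j\},\{\kappa_j\},K,C_0$ and $s$, such that for all $t>0$
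\[
\E_{f_0}\Pi_n\big(\|f-f_0\|_1>M\xi_n+tr_n\mid Y\big)\le3e^{-n\eps_n^2/8}+M/t^2 .
\]
In particular, if $n\eps_n^2\to\infty$, the posterior contracts at rate $\xi_n$. If also $r_n=o(\xi_n)$, a fixed constant can replace $M_n$.
\end{theorem}

The condition on $r_n$ follows from moments. Suppose $\E|V_j|^p\le\tau_j^p$, and take $0<\bar p<p$ with $\bar p\le2$. With $s=\bar p/p$, Markov's inequality gives
\begin{equation}\label{moment}
c_j\lesssim\sigma_j^2+\sigma_j^{\bar p},\qquad\sigma_j=\tau_j/\nu_j .
\end{equation}
For $p>2$ we may take $\bar p=2$. The exponential bound on the high frequencies is then replaced by
\[
\sum_{j\in T_n}(\E|V_j|^p)^{2/p}\lesssim\xi_n^2,
\]
which involves neither $\eps_n$ nor $A$.

To recover \cite[Theorem 2.1]{Ray}, take $V=0$ and the SVD basis. In the notation of that paper, let $E_n$ be the span of $\phi_1,\dots,\phi_{k_n}$, $\kb=\delta_{k_n}$ and $T_n=\{j:|\rho_j|<\kb\}$. Elements of $E_n$ have no coefficients in $T_n$, so \eqref{space} holds. The other hypotheses are implied by those made there.

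For \cite[Theorem 3.1]{GVY}, again take $V=0$, the SVD basis and $T_n=\{j:|\rho_j|<\kb\}$. In that setting $\|Af\|_2\simeq\|f\|_{H^{-\alpha}}$ for a smoothness scale $H^t$, and the Galerkin space $E_n$ obeys a Bernstein inequality $\|u\|_{H^\alpha}\lesssim\|u\|_1/\delta_n$. The part $u'$ of $u\in E_n$ with indices in $T_n$ satisfies
\[
\|u'\|_1^2=\langle u',u\rangle_1\le\|u'\|_{H^{-\alpha}}\|u\|_{H^\alpha}\lesssim(\kb/\delta_n)\|u'\|_1\|u\|_1 .
\]
So \eqref{space} holds when $\kb$ is a small multiple of $\delta_n$. Their condition on the Galerkin error implies \eqref{bias}.

Independence cannot simply be dropped. Take the SVD basis of a compact operator, $f_0=0$ and $\eps_n=n^{-1/4}$. Put prior mass $e^{-n\eps_n^2/4}$ on $e_J$, where $J=J_n$ satisfies $\sqrt n\kappa_J\to0$, and the remaining mass on $\eps_ne_1/\kappa_1$. Then \eqref{small} holds and all moments of the high frequencies are exponentially small. But the likelihoods of the two points are $1+o_P(1)$ and $e^{-(1/2+o_P(1))n\eps_n^2}$, so the posterior concentrates on $e_J$.

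\section{Main results}\label{results}

All priors in this section are of the form
\begin{equation}\label{series}
f=\sum_{j\ge1}\tau_j\zeta_je_j,\qquad\zeta_j\text{ i.i.d.\ with density }q .
\end{equation}
They are not truncated and do not depend on $n$.

\subsection{Exponential-type priors}\label{secexp}

\begin{proposition}\label{pexp}
Assume Conditions \ref{link} and \ref{diag} in the mildly ill-posed case. Let $\tau_j=j^{-\delta-1/2}$ with $\delta>0$. Suppose $\E\zeta_1^2<\infty$ and $q(x)\gtrsim e^{-d|x|^w}$ for some $d>0$ and $0<w\le2$. Then at $f_0\in\mathcal S^\gamma$ the posterior contracts at rate
\[
\xi_n=\begin{cases}n^{-\delta/(2\alpha+2\delta+1)},&\delta\le\gamma,\\
n^{-\gamma/(2\alpha+2\gamma+1+w(\delta-\gamma))},&\delta>\gamma .\end{cases}
\]
\end{proposition}

For $\delta=\gamma$ this is the minimax rate, with no logarithmic factor. Laplace priors correspond to $w=1$, and $w=2$ gives the Gaussian rates of \cite{KVZ1}. For $A=I$ the exponents are those of \cite{ADH} and, for tempered posteriors, \cite{ACE2}. The lower bound in \cite[Theorem 2]{ACE2} shows that the second one is sharp when $A=I$ and $w\le1$.

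\begin{proposition}\label{severe}
Assume Conditions \ref{link} and \ref{diag} in the severely ill-posed case. Let $\tau_j=j^{-\delta-1/2}$ with $\delta>0$. Suppose $\E|\zeta_1|^p<\infty$ for some $p>2$, and $q(x)\gtrsim e^{-d|x|^w}$ for some $d,w>0$. Then at $f_0\in\mathcal S^\gamma$ the posterior contracts at rate $(\log n)^{-(\delta\wedge\gamma)/\beta}$.
\end{proposition}

For Gaussian coefficients, the general theorem of \cite{Ray} gave this only with $\delta-\beta/2$ in place of $\delta$, while conjugate calculations give the rate above \cite{KVZ2,ASZ}. Theorem \ref{main} removes the loss and does not need Gaussianity.

\subsection{Heavy-tailed priors}\label{secheavy}

\begin{proposition}\label{heavy}
Assume Conditions \ref{link} and \ref{diag} in the mildly ill-posed case. Suppose $q(x)\gtrsim(1+|x|)^{-d}$ for some $d$, and $\E|\zeta_1|^p<\infty$ for some $0<p\le2$. Suppose that
\[
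e^{-C\log^b(j+1)}\le\tau_j\lesssim j^{-\delta-1/2},\qquad\text{where }b\ge1\text{ and }p(\alpha+\delta+1/2)>2\alpha+1 .
\]
Then for every $0<\gamma\le\delta$ the posterior contracts at $f_0\in\mathcal S^\gamma$ at rate $\{(\log n)^b/n\}^{\gamma/(2\alpha+2\gamma+1)}$.
\end{proposition}

The scales $\tau_j=e^{-\log^2j}$, introduced in \cite{AC}, satisfy the hypothesis with $b=2$ and arbitrarily large $\delta$. A single Student, Cauchy or horseshoe prior therefore adapts to every $\gamma>0$. On a given manifold, the same prior does so for all the elliptic operators of Section \ref{examples}. The corresponding result \cite[Theorem 2]{AC} assumes the SVD basis and a finite variance.

\subsection{Wavelet series}\label{secwave}

Let $\{e_j\}$ be the periodized Meyer basis of $L^2(\mathbb T)$. The wavelet $e_j$ has level $l_j\ge0$ and position $t_j\in2^{-l_j}\mathbb Z/\mathbb Z$, and the constant function is given level and position zero. Put $\kappa_j=2^{-\alpha l_j}$ with $\alpha\ge0$. Adjacent levels typically remain coupled at all frequencies, so Condition \ref{diag} need not hold. We use localization in space instead. With $|\cdot|$ the distance on $\mathbb T$, let
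\[
\Delta_{ij}=2^{|l_i-l_j|}\big(1+2^{l_i\wedge l_j}|t_i-t_j|\big).
\]

\begin{condition}\label{almost}
For every $N$, $|G_{ij}|+|(G^{-1})_{ij}|\le C_N\Delta_{ij}^{-N}$.
\end{condition}

Conditions \ref{link} and \ref{almost} hold for any injective classical elliptic operator of order $-\alpha$ on $\mathbb T$, for instance convolution with a periodized gamma density of shape $\alpha$. Indeed, $\|Af\|_2$ is equivalent to the $H^{-\alpha}$ norm of $f$. Moreover, a pseudodifferential operator $P$ of order $m$ satisfies the standard estimate $|\langle Pe_i,e_j\rangle_1|\le C_N2^{m(l_i+l_j)/2}\Delta_{ij}^{-N}$, obtained by integrating by parts against the finer wavelet (see \cite{MC}). Apply this to $A^*A$ and to its inverse.

\begin{proposition}\label{wave}
Assume Conditions \ref{link} and \ref{almost}, and let $f_0$ be $\gamma$-H\"older in the sense that $|f_{0,j}|\lesssim2^{-l_j(\gamma+1/2)}$, with $\gamma>0$.
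\begin{enumerate}
\item[(i)] If $\log q$ is Lipschitz, $\E\zeta_1^2<\infty$ and $\tau_j=2^{-l_j(\delta+1/2)}$ with $0<\delta\le\gamma$, the posterior contracts at rate $n^{-\delta/(2\alpha+2\delta+1)}$.
\item[(ii)] If $q(x)\simeq(1+|x|)^{-d}$ with $d>1$ and $\tau_j=2^{-l_j^2}$, the posterior contracts at rate $n^{-\gamma/(2\alpha+2\gamma+1)}(\log n)^{C}$ for some $C$.
\end{enumerate}
\end{proposition}

With $\delta=\gamma$, part (i) gives the minimax rate for the usual Besov--Laplace prior in deconvolution. Part (ii) is adaptive over all $\gamma>0$. We have not optimized its logarithmic factor.

\subsection{A lower bound for Laplace priors}\label{seclow}

Gaussian priors of the correct smoothness attain the minimax rate under the norm equivalence alone \cite{GVY,DFG}. Laplace priors do not.

\begin{proposition}\label{counter}
Let $\alpha,\delta>0$ and $N=2\alpha+2\delta+1$. Take $q(x)=e^{-|x|}/2$ and $\tau_j=f_{0,j}=j^{-\delta-1/2}$, so that $f_0\in\mathcal S^\delta$. There is an operator $A$ satisfying Condition \ref{link} with $\kappa_j=j^{-\alpha}$, and a constant $c'>0$, such that along a subsequence of $n$
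\[
\E_{f_0}\Pi\big(\|f-f_0\|_1\le c'n^{-\delta/N+\alpha/N^2}\mid Y\big)\to0 .
\]
Moreover, each $e_j$ is a finite combination of singular vectors of $A$.
\end{proposition}

In this example every hypothesis of Theorem \ref{main} other than Condition \ref{diag} holds with $\xi_n=n^{-\delta/N}$, by the proof of Proposition \ref{pexp}. So Condition \ref{diag} cannot be removed, even if one adds the finite-combination condition of \cite{Ray}. If $\delta\le\alpha/N$, the posterior is inconsistent.

\section{Proof of Theorem \ref{main}}

We first show that the posterior error is small in a weak norm, and then use a local inequality to pass to the norm of $\H_1$. Write $T=T_n$ and $c(S)=\sum_{j\in S}c_j$. Since the $\kappa_j$ are bounded, $r_n<\infty$ implies $c(T)<\infty$. Up to and including Lemma \ref{local} we use only Condition \ref{link}, the independence assumption and $c(T)<\infty$.

We begin by recentring. For $j\in T$ put
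\[
\theta_j=V_j/\nu_j,\qquad\Omega_j=\{|\theta_j|\le1\vee\med|\theta_j|\},\qquad\mu_j=\E[\theta_j\mid\Omega_j],\qquad v_j=\theta_j-\mu_j ,
\]
and set $v_j=0$ off $T$. Then
\begin{equation}\label{centre}
\begin{gathered}
\P(\Omega_j)\ge e^{-2c_j},\qquad\mu_j^2+\E[v_j^2\mid\Omega_j]\le2c_j,\\
\E(v_j^2\wedge4)\le8c_j,\qquad\P(|v_j|>2)^s\le c_j .
\end{gathered}
\end{equation}
The first bound holds because $\P(\Omega_j^c)\le c_j\wedge\frac12$. If the median is at most one, then $\E[\theta_j^2\mid\Omega_j]\le2\E(\theta_j^2\wedge1)$ and $|\mu_j|\le1$. Otherwise $\theta_j^2\le c_j$ on $\Omega_j$ and $c_j>1$. This gives the second and fourth bounds. The third follows from $v_j^2\wedge4\le4(\theta_j^2\wedge1)+2\mu_j^2$.

Let $[v]$ be $v$ rounded coordinatewise to $4\mathbb Z$, with ties rounded towards zero. Since $v\in\ell^2$, it has finite support and so takes countably many values. For $S\subset T$ put $W_S=\sum_{j\in S}(v_j^2\wedge4)$. Then $\|v_S-[v_S]\|^2\le W_S$ and $\|v_S\|\ge\|[v_S]\|/2$. For fixed $C',c'>0$ we have, uniformly in $S$,
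\begin{equation}\label{cells}
\E e^{C'W_S}\le e^{Cc(S)},\qquad
\sum_{g\ne0}e^{-c'\|g\|^2}\big(\E[e^{C'W_S};[v_S]=g]\big)^s\le Cc(S)e^{Cc(S)} .
\end{equation}
Indeed, $\E e^{C'(v_j^2\wedge4)}\le1+Cc_j$ by \eqref{centre}, which gives the first bound. Each summand in the second is a product over $j$. The $j$th factor is at most $1+Cc_j$ when $g_j=0$, and its sum over $g_j\ne0$ is at most $C\P(|v_j|>2)^s\le Cc_j$.

The next lemma is a Gaussian form of the partition bound of \cite{Walker,WLP,Zhang}. Put $a=(1-s)b_0^2/2$.

\begin{lemma}\label{partition}
Let $x$ be a measurable $\ell^2$-valued map on a space with finite measure $\pi$. Let $(F_i)$ be a countable measurable partition of that space, let $g_i\in\ell^2$, and let $\Psi$ be an operator on $\ell^2$ of norm at most one. Then
\[
\E\Big(\int L(x)\,d\pi\Big)^s\le\sum_i\Big(\int_{F_i}e^{a(\|\Psi x-g_i\|^2-\|\Psi x\|^2)}\,d\pi\Big)^s .
\]
\end{lemma}

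\begin{proof}
Since $u\mapsto u^s$ is subadditive, it is enough to treat one cell $F$ with centre $g$. For $\phi\in\H_2$, H\"older's inequality gives
\begin{align*}
\E\Big(\int_FL\,d\pi\Big)^s&\le\Big(\E\int_FLe^{-(1-s)Z(\phi)}d\pi\Big)^s\big(\E e^{sZ(\phi)}\big)^{1-s}\\
&=\Big(\int_Fe^{(1-s)(\|\phi\|_2^2/2-\langle Bx,\phi\rangle_2)}d\pi\Big)^s .
\end{align*}
Take $\phi=b_0^2BG^{-1}\Psi^*g$. Then $\langle Bx,\phi\rangle_2=b_0^2\langle\Psi x,g\rangle$ and $\|\phi\|_2^2\le b_0^2\|g\|^2$.
\end{proof}

From now on $x=x(f-f_0)$. The rest of the error acts on the coefficients $v_S$ through
\[
h_S=\big(G(x-v_S)\big)_S .
\]

\begin{lemma}\label{local}
There is a constant $\Lambda$ such that for every $S\subset T$
\begin{equation}\label{cacc}
\|v_S\|^2\le\Lambda\|h_S\|^2\,1\{\|h_S\|>1\}+X_S ,
\end{equation}
where $X_S\ge0$ and $\E_\Q X_S^N\le C_N\{c(S)+c(S)^N\}$ for all integers $N\ge1$. The constants depend only on $b_0,b_1,s$ and, for $C_N$, on $N$.
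\end{lemma}

\begin{proof}
Let $\eta=1\wedge(a/4)$ and $X_S=\|v_S\|^2\,1\{\|h_S\|\le1\vee\eta\|v_S\|\}$. Then \eqref{cacc} holds identically with $\Lambda=\eta^{-2}$. Drop the subscript $S$, write $c=c(S)$, and let $\pi$ be the prior law of $v=v_S$.

Condition on $Z$, $U$ and the $V_j$ with $j\in T\setminus S$. This fixes $h$. By independence and \eqref{bayes}, the conditional law of $v$ under $\Q$ is proportional to $L(v)e^{-\langle h,v\rangle}d\pi(v)$.

To bound the normalizing constant from below, restrict it to $\bigcap_{j\in S}\Omega_j$. This event has prior probability at least $e^{-2c}$. Given the event, $v$ is centred with second moment at most $2c$. Hence $\langle h,v\rangle$ integrates to zero for every $h$. The integral of $Z(Bv)$ has variance zero, so it vanishes almost surely. By Jensen's inequality, almost surely,
\[
\int L(v)e^{-\langle h,v\rangle}d\pi(v)\ge e^{-(2+b_1^2)c}\qquad\text{for all }h\in\ell^2 .
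\]
Where $X>0$ we have $|\langle h,v\rangle|\le\eta\|v\|^2+1/(4\eta)$. So the conditional probability of $\{X>t\}$ is at most $1\wedge Ce^{Cc}(I_0+I_1)$, where $I_0$ and $I_1$ are the integrals of
\[
1\{\|v\|^2>t\}\,e^{\eta\|v\|^2}L(v)\,d\pi(v)
\]
over $\{[v]=0\}$ and $\{[v]\ne0\}$. This bound depends on $Z$ alone, so the dependence between $h$ and $Z$ plays no further role. Since $1\wedge u\le u^s$,
\[
\Q(X>t)\le Ce^{Cc}(\E I_0+\E I_1^s).
\]
On $\{[v]=0\}$ we have $\|v\|^2=W$, so $\E I_0\le\E[e^W;W>t]$. For $I_1$ apply Lemma \ref{partition} with $\Psi=I$, cells $\{[v]=g\}$ and centres $g$, absorbing the weight $1\{\|v\|^2>t\}e^{\eta\|v\|^2}$ into the measure on each cell. On such a cell, when $\|v\|^2>t$, the total exponent is at most
\[
aW-\tfrac{3a}4\|v\|^2\le aW-\tfrac a4t-\tfrac a8\|g\|^2 .
\]
By \eqref{cells} we obtain
\begin{equation}\label{tail}
\Q(X>t)\le Ce^{Cc}\big(\E[e^W;W>t]+c\,e^{-sat/4}\big).
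\end{equation}
If $c\le1$, integrate against $Nt^{N-1}dt$ and use $\E W^Ne^W\le N!\,\E(e^{2W}-1)\le C_Nc$. If $c>1$, use $\E[e^W;W>t]\le e^{-t}\E e^{2W}$. Then \eqref{tail} gives $\Q(X>t)\le1\wedge e^{Cc-t/C}$, and so $\E_\Q X^N\le C_Nc^N$.
\end{proof}

The constant $\Lambda$ is not small. Condition \ref{diag} compensates for this once we average over the cut-off. Put
\[
\omega_j=\kappa_j^{-2},\qquad|z|^2=\sum_j\omega_jz_j^2,\qquad S_t=\{j:\omega_j>t\},
\]
and note that $|x(f)|^2=n\|f\|_1^2$.

\begin{lemma}\label{leak}
For every $\eta>0$ there is $t_0$ such that $\int_{t_0}^\infty\|(Gz_{S_t^c})_{S_t}\|^2dt\le\eta|z|^2$ for all $z\in\ell^2$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Split $z_{S_t^c}=z'+z''$, where $z'$ carries the indices with $t/(1+\epsilon)<\omega_j\le t$. An index $j$ is of this kind for $t$ in an interval of length $\epsilon\omega_j$. Hence $\int_0^\infty\|Gz'\|^2dt\le b_1^4\epsilon|z|^2$.

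If $\omega_i>t$ and $\omega_j\le t/(1+\epsilon)$, the definition of $\Gamma$ gives
\[
G_{ij}=\sum_{m\ge1}(t/\omega_i)^{m\chi/2}\,\Gamma_{ij}\,(\omega_j/t)^{m\chi/2}.
\]
This is the usual series solution of a Sylvester equation, and it converges geometrically in operator norm. Therefore
\[
\|(Gz'')_{S_t}\|^2\le C_\epsilon\|1_{S_t}\Gamma\|_{\rm op}^2\sum_{j:\,\omega_j\le t}(\omega_j/t)^\chi z_j^2 .
\]
The integral of the right side over $t>t_0$ is at most $C_\epsilon\|1_{S_{t_0}}\Gamma\|_{\rm op}^2|z|^2/(\chi-1)$. The sets $S_t$ decrease to the empty set and $\Gamma$ is compact, so this operator norm tends to zero as $t_0\to\infty$. Choose $\epsilon$ small and then $t_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R=\sqrt n\,\kb\xi_n$. By \eqref{space} and \eqref{rate},
\begin{equation}\label{budget}
n\eps_n^2+k_n+c(T)\lesssim R^2 .
\end{equation}
Let $U'=U+\sum_{j\in T}\nu_j\mu_je_j$, so that $\|U'-U\|_1^2\le2r_n^2$. Then $x=y+v$ with $y=x(U'-f_0)$. Write $U'-f_0=u+u^\perp$, where $u$ is the orthogonal projection onto $E_n$. On the event $\mathcal A=\{\dist(U,E_n)\le K\xi_n\}$ we have $\|u^\perp\|_1\lesssim\xi_n$.

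\emph{Step 1: the denominator.} Apply Jensen's inequality on the ball in \eqref{small}. It bounds $\log\int L\,d\Pi_n$ from below by $-(C_0+\frac12)n\eps_n^2$ plus a centred Gaussian variable of variance at most $n\eps_n^2$. Hence
\begin{equation}\label{denom}
\int L\,d\Pi_n\ge e^{-(C_0+1)n\eps_n^2}
\end{equation}
with probability at least $1-e^{-n\eps_n^2/8}$. Since $\E L(x)=1$ for each $x$, \eqref{bias} shows that the $\Q$-probability that \eqref{denom} holds and $\mathcal A$ fails is at most $e^{-n\eps_n^2}$.

\emph{Step 2: a bound in a weak norm.} Let $\Psi$ multiply the coordinates $j\notin T$ by $\kb/\kappa_j\le1$ and leave the others unchanged. Then $\|\Psi x(f)\|\le K\sqrt n\,\kb\|f\|_1$ for all $f$. Put $\bar u=\Psi x(u)$. On $\mathcal A$ we have $\|\Psi x-\bar u-v\|\lesssim R$. Since $v$ is supported in $T$, \eqref{space} gives
\begin{equation}\label{trans}
\|\bar u+v\|\ge\|\bar u_{T^c}\|\ge\sqrt n\,\kb\|u\|_1/K\ge\|\bar u\|/K^2 .
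\end{equation}
Thus $\|\bar u\|+\|v\|\lesssim\|\bar u+v\|$, and on $\mathcal A$
\[
\|\Psi x\|^2\ge c'(\|\bar u\|^2+\|v\|^2)-CR^2 .
\]
The vector $\bar u$ lies in a fixed space of dimension $k_n$. Let $g'$ be its nearest integer point in an orthonormal basis of that space, so that $\|\bar u-g'\|^2\le k_n/4$ and $\|\bar u\|\ge\|g'\|/2$. Partition the event
\[
\mathcal F=\mathcal A\cap\{\|\bar u\|^2+\|v\|^2>M_0^2R^2\}
\]
by the values of $g'$ and $g=[v]$, and use the centres $g'+g$. On $\mathcal F$ the exponent in Lemma \ref{partition} is at most
\[
CR^2+3aW_T-c'M_0^2R^2-c'\|g'\|^2-c'\|g\|^2 .
\]
The sum over $g'$ contributes a factor $C^{k_n}$. By \eqref{cells}, the sum over $g$ contributes $e^{Cc(T)}$. By \eqref{budget}, the $s$th moment of the prior integral of $L$ over $\mathcal F$ is therefore at most $e^{CR^2-sc'M_0^2R^2}$.

A posterior probability is at most its own $s$th power. So for a large constant $M_0$, the $\Q$-probability that \eqref{denom} and $\mathcal F$ both hold is at most $e^{-n\eps_n^2}$. Together with Step 1 and \eqref{trans}, this shows that with $\Q$-probability at least $1-3e^{-n\eps_n^2/8}$,
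\begin{equation}\label{weak}
|y|^2=n\|U'-f_0\|_1^2\lesssim n\xi_n^2\qquad\text{and}\qquad\|v\|\lesssim R .
\end{equation}

\emph{Step 3: the norm of $\H_1$.} Take $t_0$ from Lemma \ref{leak} with $\eta=1/(8\Lambda)$, and put $t_1=t_0\vee\kb^{-2}\lesssim\kb^{-2}$. For $t\ge t_1$ we have $S_t\subset T$. Since $x-v_{S_t}=x_{S_t^c}+y_{S_t}$,
\[
\|h_{S_t}\|^2\le2\|(Gx_{S_t^c})_{S_t}\|^2+2b_1^4\|y_{S_t}\|^2 .
\]
Let $\mathcal X=\int_{t_1}^\infty X_{S_t}dt$. Using $|z|^2=\int_0^\infty\|z_{S_t}\|^2dt$ and Lemmas \ref{local} and \ref{leak},
\[
|v|^2\le t_1\|v\|^2+\tfrac14|x|^2+C|y|^2+\mathcal X\le t_1\|v\|^2+\tfrac12|v|^2+C|y|^2+\mathcal X .
\]
Now $|v|$ is finite because $V\in\H_1$ and $r_n<\infty$, so the term $\frac12|v|^2$ can be absorbed. On the event \eqref{weak} this gives
\[
n\|f-f_0\|_1^2=|x|^2\lesssim n\xi_n^2+\mathcal X .
\]
By Lemma \ref{local} with $N=1$, $\E_\Q\mathcal X\lesssim\sum_{j\in T}\omega_jc_j=nr_n^2$. Markov's inequality completes the proof.
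\end{proof}

\section{Other proofs}

Throughout this section $\lambda=\alpha+\delta+1/2$ and $\sigma_j=\tau_j/\nu_j$.

\subsection{Proofs of Sections \ref{secexp} and \ref{secheavy} (Series priors)}

In each case $E_n$ is the span of $\{e_j:j\notin T_n\}$ and $U$ is the projection of \eqref{series} onto it. So \eqref{bias} and the last part of \eqref{space} are trivial.

\begin{proof}[Proof of Propositions \ref{pexp} and \ref{heavy}]
Let $g=\gamma\wedge\delta$. For Proposition \ref{pexp} put $p=2$ and $\ell_k=k^{w(\delta-g)}$. For Proposition \ref{heavy} put $\ell_k=\log^bk$. Choose an integer $k=k_n$ with
\[
n\simeq k^{2\alpha+2g+1}\ell_k .
\]
The claimed rate is then $\xi_n\simeq k^{-g}$. Fix $\bar p<p$ with $\bar p\lambda>2\alpha+1$. This implies $\bar p(\delta+1/2)>1$, so $\sum|\tau_j\zeta_j|^{\bar p}<\infty$ and $f\in\H_1$ almost surely.

Take $T_n=\{j>k\}$, $\kb=\min_{j\le k}\kappa_j\simeq k^{-\alpha}$ and $\eps_n=C'k^{-\alpha-g}$ with $C'$ large. Then $n\eps_n^2\simeq k\ell_k$, and \eqref{space} and the first two parts of \eqref{rate} hold. For $j>k$ we have $\sigma_j^2\lesssim nj^{-2\lambda}\lesssim\ell_k(k/j)^{2\lambda}$. Hence \eqref{moment} gives
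\[
r_n^2\lesssim\frac{\ell_k}n\sum_{j>k}j^{2\alpha}(k/j)^{\bar p\lambda}\lesssim\frac{\ell_kk^{2\alpha+1}}n\simeq\xi_n^2 .
\]

It remains to check \eqref{small}. Put $z_j=(k/j)^\lambda\zeta_j$ for $j>k$, and consider the independent events
\[
\mathcal E_1=\{|f_j-f_{0,j}|\le j^\alpha k^{-\lambda}\text{ for all }j\le k\},\qquad
\mathcal E_2=\Big\{\sum_{j>k}z_j^2\le Ck\Big\}.
\]
On their intersection $\|Af-Af_0\|_2^2\lesssim k^{1-2\lambda}+k^{-2\alpha-2g}\lesssim k^{-2\alpha-2g}$.

Choose $K_0$ with $\P(|\zeta_1|>K_0)\le\frac12$. Since $\sum_{j>k}\E|z_j|^{\bar p}\lesssim k$, all the $|z_j|$ are at most $K_0$ with probability at least $e^{-Ck}$. Given this, $\sum z_j^2$ has mean $O(k)$. So $\P(\mathcal E_2)\ge e^{-Ck}$ if the constant in $\mathcal E_2$ is large.

In Proposition \ref{heavy}, each of the $k$ constraints in $\mathcal E_1$ has probability at least a constant times $k^{-\lambda}\tau_j^{-1}(1+C/\tau_j)^{-d}$, and hence at least $e^{-C\ell_k}$. In Proposition \ref{pexp}, the $j$th constraint confines $\zeta_j$ to an interval of half-length $(j/k)^\lambda$ about $f_{0,j}/\tau_j$. Thus
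\[
-\log\P(\mathcal E_1)\le Ck+\lambda\sum_{j\le k}\log(k/j)+d\sum_{j\le k}(1+|f_{0,j}|/\tau_j)^w .
\]
The first sum is at most $k$. Summing over dyadic blocks gives $\sum_{j\le k}f_{0,j}^2/\tau_j^2\lesssim k^{1+2(\delta-g)}$. As $w\le2$, Jensen's inequality bounds the second sum by $Ck\ell_k$. In both cases $\P(\mathcal E_1\cap\mathcal E_2)\ge e^{-Ck\ell_k}$, which is \eqref{small}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{severe}]
Take $\eps_n=n^{-1/4}$, $\kb=n^{-1/8}$ and $T_n=\{j:\kappa_j<\kb\}$. Both $k_n$ and $\min T_n$ are of order $(\log n)^{1/\beta}$. So $\dist(f_0,E_n)\lesssim(\log n)^{-\gamma/\beta}$, and \eqref{moment} with $\bar p=2$ gives $r_n\lesssim(\log n)^{-\delta/\beta}$. Thus \eqref{space} and \eqref{rate} hold for the claimed rate.

Choose $J\simeq(\log n)^{1/\beta}$ with $\kappa_j\le1/n$ for $j>J$. Consider the event that $|f_j-f_{0,j}|\le1/n$ for all $j\le J$ and $\sum_{j>J}f_j^2\le1$. By the lower bound on $q$ and Markov's inequality, it has probability at least $e^{-(\log n)^C}$. For large $n$ it implies $\|Af-Af_0\|_2\le\eps_n$, so \eqref{small} holds.
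\end{proof}

\subsection{Proofs of Section \ref{secwave} (Wavelet series)}

With a slowly varying weight, Lemma \ref{local} shows that the local energy decays geometrically with the level, but with a small exponent. The indicator in \eqref{cacc} then lets us raise this decay to any power. We use repeatedly that $\sup_i\sum_j\Delta_{ij}^{-2}<\infty$. By Condition \ref{almost}, the row and column sums of $|G_{ij}|\Delta_{ij}^N$ and $|(G^{-1})_{ij}|\Delta_{ij}^N$ are therefore bounded for every $N$. Write $\|\cdot\|_{(N)}$ for the norm of $L^N(\Q)$.

\begin{proof}[Proof of Proposition \ref{wave}]
Put $g=\delta$ in case (i) and $g=\gamma$ in case (ii). Choose $J$ with $2^J\simeq n^{1/(2\alpha+2g+1)}$. Let $m_j=(l_j-J)_+$ and $T=\{j:l_j>J\}$, and let $V$ be the part of \eqref{series} indexed by $T$. Put $\ell=1$ in case (i) and $\ell=J^2$ in case (ii).

On $T$ we have $\sigma_j\simeq2^{-\lambda m_j}$ in case (i), and $\sigma_j\lesssim2^{-Cm_j}$ for every $C$ in case (ii). Apply \eqref{moment} with $\bar p$ close to $2$ in case (i), and with $\bar p$ small in case (ii). Together with the assumption on $f_0$, this gives $\vartheta>2\alpha$ such that
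\begin{equation}\label{cj}
c_j+(f_{0,j}/\nu_j)^2\lesssim2^{-(1+\vartheta)m_j},\qquad j\in T .
\end{equation}

\emph{Step 1: low levels.} We use that the prior changes little when one coordinate is shifted, an idea taken from \cite{Cas}. The prior density $p_j$ of $x_j$ satisfies $p_j(u)/p_j(u')\le e^{\ell_j(1+|u-u'|)}$, where $\ell_j\simeq1+1/\sigma_j$ in case (i) and $\ell_j\simeq1+\log(1+1/\sigma_j)$ in case (ii). In both cases $\ell_j\lesssim\ell\,2^{Cm_j}$.

Let $z_j=Z(Ae_j/\kappa_j)\sim N(0,G_{jj})$. Given $Z$ and the other coefficients, the variable $u=\{(Gx)_j-z_j\}/G_{jj}$ has density proportional to $e^{-G_{jj}u^2/2}p_j(u+\text{const})$. Restricting the normalizing integral to $|u|\le1$ bounds this density by $Ce^{3\ell_j+\ell_j|u|-b_0^2u^2/2}$. Hence $\|(Gx)_j\|_{(N)}\lesssim\ell_j$ for each $N$, uniformly in $j$. If $l_j\le J$, then $2^{m_i}\le\Delta_{ij}$ for all $i$, and applying $G^{-1}$ gives $\|x_j\|_{(N)}\lesssim\ell$.

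Let $y=x-v$. Then $y_j=x_j$ off $T$ and $y_j=\mu_j-f_{0,j}/\nu_j$ on $T$. By \eqref{centre}, \eqref{cj} and $2^{|m_i-m_j|}\le\Delta_{ij}$, for each $N$ and all $j$,
\begin{equation}\label{source}
\|y_j\|_{(N)}+\|(Gy)_j\|_{(N)}\lesssim\ell\,2^{-(1+\vartheta)m_j/2}.
\end{equation}

\emph{Step 2: local energy.} Fix $m\ge1$ and $t_*\in2^{-J}\mathbb Z/\mathbb Z$. All bounds below are uniform in both. For a small $0<\eta<1\wedge\vartheta$, we now use the weights and level sets
\[
\omega_j=2^{-\eta|m_j-m|}\big(1+\eta2^J|t_j-t_*|\big)^{-2}\quad(j\in T),\qquad S_t=\{j\in T:\omega_j>t\}.
\]
For $i,j\in T$,
\begin{equation}\label{slow}
\omega_i/\omega_j\le\Delta_{ij}^\eta(1+\eta\Delta_{ij})^2\le1+7\eta\Delta_{ij}^3 .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\int_0^1\|(Gv_{T\setminus S_t})_{S_t}\|^2dt\le C\sum_{i,j\in T}|G_{ij}|(\omega_i-\omega_j)_+v_j^2\le C\eta\sum_{j\in T}\omega_jv_j^2 ,
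\]
with $C$ independent of $\eta$. Also $h_S=(Gy+Gv_{T\setminus S})_S$. Integrate \eqref{cacc} over $S=S_t$, $0<t<1$, and fix $\eta$ small enough to absorb the last term, which is finite. This gives
\begin{equation}\label{H}
\sum_{j\in T}\omega_jv_j^2\lesssim H:=\sum_{j\in T}\omega_j(Gy)_j^2+\int_0^1X_{S_t}\,dt .
\end{equation}

Fix $\rho>\vartheta/\eta$ and an integer $N>\rho$. The spatial factors of the weights at level $J+m'$ sum to $O(2^{m'})$. Therefore
\[
\sum_{j\in T}\omega_j2^{-(1+\vartheta)m_j}\lesssim2^{-\eta m},\qquad
c(S_t)\le t^{-\rho}\sum_{j\in T}\omega_j^\rho c_j\lesssim t^{-\rho}2^{-\vartheta m}.
\]
The first bound also controls $\int_0^1c(S_t)dt=\sum\omega_jc_j$. By Minkowski's inequality, \eqref{source} and Lemma \ref{local},
\begin{equation}\label{HN}
\|H\|_{(N)}\lesssim\ell^22^{-\eta m}+\int_0^1\big\{c(S_t)+c(S_t)^{1/N}\big\}dt\lesssim\ell^22^{-\vartheta m/N}.
\end{equation}

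\emph{Step 3: thresholding.} Let $I=\{j:m_j=m,\ t_j\in[t_*,t_*+2^{-J})\}$. On $I$ we have $\omega_j\ge1/4$. By \eqref{slow} and \eqref{H},
\[
\sum_{j\in I}\|h_{\{j\}}\|^2\lesssim\sum_{j\in I}\omega_j\Big\{(Gy)_j^2+\sum_{i\in T}|G_{ji}|v_i^2\Big\}\lesssim H .
\]
Applied to singletons, \eqref{cacc} gives $v_j^2\le\Lambda\|h_{\{j\}}\|^{2N}+X_{\{j\}}$. Hence, by \eqref{HN} and \eqref{cj},
\[
\E_\Q\sum_{j\in I}v_j^2\lesssim\E_\Q H^N+c(I)\lesssim\ell^{2N}2^{-\vartheta m}.
\]
Level $J+m$ is the union of $2^J$ such sets $I$. Using \eqref{source} for $y$, and $\vartheta>2\alpha$, we conclude that
\[
\E_\Q\|f-f_0\|_1^2=\frac1n\sum_j2^{2\alpha l_j}\E_\Q x_j^2\lesssim\frac{\ell^{2N}2^{(2\alpha+1)J}}n\sum_{m\ge0}2^{(2\alpha-\vartheta)m}\lesssim\ell^{2N}2^{-2gJ}.
\]
Both parts follow from Markov's inequality.
\end{proof}

\subsection{Proofs of Section \ref{seclow} (Lower bound)}

The operator is chosen so that a single very high frequency can compensate for the shrinkage of a whole block of lower ones.

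\begin{proof}[Proof of Proposition \ref{counter}]
Let $p_\sigma$ be the density of $\sigma\zeta_1+z$, where $z$ is an independent standard normal variable, and put $\psi_\sigma=-p_\sigma'/p_\sigma$. As $p_\sigma$ is symmetric and log-concave, $\psi_\sigma$ is odd and nondecreasing. It is bounded by $1/\sigma$ and is not identically zero. So $\E\psi_\sigma(b+z)>0$ for $b>0$, and by continuity in $\sigma$,
\[
c_*=\inf_{2^{-\lambda}\le\sigma\le2}\E\psi_\sigma(2^{-\lambda-1}+z)>0 .
\]
Let $\eta=2^{-\lambda-2}\wedge(c_*/10)$. For an integer $k$ put
\[
I_k=\{k+1,\dots,2k\},\qquad J_k=\lfloor k(\eta\sqrt k)^{1/\lambda}\rfloor .
\]
Let $k$ run through a sequence so sparse that $J_k>2k$ and the sets $I_k\cup\{J_k\}$ are disjoint.

Identify $\H_1$ with $\ell^2$, take $\H_2=\ell^2$, and let $A=B\,\mathrm{diag}(j^{-\alpha})$, where
\[
(Bx)_j=x_j+k^{-1/2}x_{J_k}\quad(j\in I_k),\qquad(Bx)_j=x_j\quad\text{otherwise}.
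\]
The operator $B-I$ has norm one and square zero. So $B$ and $B^{-1}$ have norm at most $2$, and Condition \ref{link} holds. Since $A$ is block diagonal with finite blocks, each $e_j$ is a finite combination of singular vectors.

Take $n=\lceil k^{2\lambda}\rceil$ and $J=J_k$. Then $\sigma_j=\sqrt n\,j^{-\lambda}\in[2^{-\lambda},2]$ on $I_k$, and $1/\sigma_J\le\eta\sqrt k$. The rescaled observations $y_j=\sqrt nY_j$ are
\[
y_j=\sigma_j+\sigma_J/\sqrt k+Z_j\quad(j\in I_k),\qquad y_J=\sigma_J+Z_J .
\]
The posterior factorizes over the blocks. Integrating out the coefficients in $I_k$, we find that $t=f_J/\nu_J$ has posterior density proportional to
\[
e^{-|t|/\sigma_J-(t-y_J)^2/2}\prod_{j\in I_k}p_{\sigma_j}(y_j-t/\sqrt k).
\]
For all nonzero $t\le2\eta\sqrt k$, the logarithmic derivative of this function is at least
\[
-3\eta\sqrt k+Z_J+k^{-1/2}\sum_{j\in I_k}\psi_{\sigma_j}(2^{-\lambda-1}+Z_j).
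\]
By Chebyshev's inequality this exceeds $\eta\sqrt k$ with probability tending to one. On that event, translating $t$ by $\eta\sqrt k$ shows that $\Pi(t\le\eta\sqrt k\mid Y)\le e^{-\eta^2k}$. Finally, if $t>\eta\sqrt k$ and $k$ is large, then
\[
\|f-f_0\|_1\ge\nu_J(\eta\sqrt k-\sigma_J)\gtrsim J^\alpha\sqrt{k/n}\simeq k^{-\delta+\alpha/(2\lambda)} .
\]
Since $N=2\lambda$ and $k\simeq n^{1/N}$, this is the claim.
\end{proof}

\end{document}
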